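\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sh}{\mathcal S\!\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Shearlets and the wavefront set]{A Short Proof that Continuous Shearlets Resolve the Wavefront Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kutyniok and Labate describes the singular support and the wavefront set of a distribution $f$ on $\R^2$ through the decay of its continuous shearlet transform at fine scales. We give a short proof, valid for every tempered distribution, which uses no reproducing formula. To estimate a localized Fourier transform of $f$ at a given frequency, we look at just one scale and one shear. The estimate then follows from the commutativity of convolution and Taylor's formula. The proof also gives both implications for finite orders of decay, with optimal exponents.
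\end{abstract}

\maketitle

\section{Introduction}

The fine-scale behavior of the continuous wavelet transform shows where a distribution is singular. To see the directions of the singularities as well, that is, the {\it wavefront set} \cite{Hor}, one uses analyzing functions whose angular resolution improves as the scale decreases. Kutyniok and Labate \cite{KL} obtained such functions $\psi_{ast}$ from a single generator $\psi$ by parabolic scaling, shearing and translation. Their main result \cite[Theorem~5.1]{KL} says that $f$ is regular at the point $t_0$ in the direction of slope $s_0$ precisely when the {\it continuous shearlet transform} $\Sh_f(a,s,t)=\ip{f}{\psi_{ast}}$ decays rapidly as $a\to0$, uniformly for $(s,t)$ near $(s_0,t_0)$.

In this paper we prove that theorem directly from the definitions. Its difficult half is the passage from the decay of $\Sh_f$ to the decay of $\widehat{\phi f}$, where $\phi$ is a cutoff function. Given a frequency $\xi$, we use one scale $a$, comparable to $1/|\xi|$, and the one shear $s=\xi_2/\xi_1$. Because convolutions commute, the integral
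\[
a^{-\frac34}\int_{\R^2}\phi(t)\,e^{-2\pi i\xi\cdot t}\,\Sh_f(a,s,t)\,dt
\]
is a weighted average of the numbers $(\phi(\cdot-h)f)^\wedge(\xi)$ over shifts $h$ of size about $\sqrt a$ or less. By Taylor's formula, it equals a nonzero multiple of $\widehat{\phi f}(\xi)$, plus terms of the same kind that carry an extra factor $\sqrt a$, plus a negligible remainder. Hence a bound that holds for all cutoffs improves itself by the factor $\sqrt a$, until it reaches the size of the integral.

The original proof adapts the work of Cand\`es and Donoho on curvelets \cite{CD}. It expands both $\phi f$ and $f$ by a reproducing formula and controls the result through almost orthogonality estimates for $\ip{\phi\psi_{ast}}{\psi_{a's't'}}$. Grohs \cite{Gro} gave a second proof, for a much wider class of generators, using frame representations and the Radon transform. Fell, F\"uhr and Voigtlaender \cite{FFV} treated general dilation groups. Their approach is built on the wavelet reconstruction of $\widehat{\phi f}$ and on two conditions on the dual action, which are then verified for shearlets. For regularity of finite order, see \cite{FG,Gro,HPS}. The proof below involves no integration over scales or shears, no reconstruction and no inner products between shearlets. The admissibility of $\psi$ serves only to provide two points at which $\hat\psi$ does not vanish.

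Two ingredients come from earlier work. The easier half (Lemma~\ref{l.loc} and Proposition~\ref{p.direct}) is the usual localization argument, as in \cite{KL,Gro,FFV}. The idea of expanding the cutoff by Taylor's formula and iterating appears in the work of Kato, Kobayashi and Ito \cite[Section~3]{KKI} on the wave packet transform of C\'ordoba and Fefferman \cite{CF}, which extends a theorem of Folland \cite[Theorem~3.22]{Fol}. This is the closest precedent for our argument that we know. In \cite{KKI} the iteration is carried out on $L^2$ norms over nested sets of frequencies, with separate lemmas for the distant part of the distribution, the frequency tails and the Taylor remainder. Here the choice of $a$ and $s$ moves $\xi$ to a fixed point where $\hat\psi\ne0$. The iteration can therefore be run at a single frequency, where the one bound \eqref{e.bound} replaces those lemmas.

Section~\ref{s.cst} recalls the transform. Section~\ref{s.ex} computes two examples, which are needed only to show that our exponents are optimal. The theorem is stated and proved in Section~\ref{s.wav}, and Section~\ref{s.ext} records what else the argument gives.

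\section{The continuous shearlet transform}\label{s.cst}

\subsection{Tempered distributions}

We write $\hat g(\xi)=\int g(x)e^{-2\pi i\xi\cdot x}\,dx$. The value of $f\in\cS'(\R^2)$ at $g\in\cS(\R^2)$ is denoted by $f(g)$, and $\ip fg=f(\bar g)=\ip{\hat f}{\hat g}$. We use only the following textbook facts about such an $f$; see \cite[Chapter~7]{Rud}.
\begin{enumerate}
\item[(D1)] There are $C>0$ and $m\in\N$ such that, for all $g\in\cS$,
\[
|f(g)|\le C\max_{|\beta|\le m}\,\sup_x\,(1+|x|)^m|\partial^\beta g(x)|.
\]
\item[(D2)] For $g\in\cS$, the function $(f*g)(h)=f(g(h-\cdot))$ is smooth and of polynomial growth, and $\partial^\alpha(f*g)=f*\partial^\alpha g$. For $g_1,g_2\in\cS$, we have $(f*g_1)*g_2=f*(g_1*g_2)=(f*g_2)*g_1$.
\item[(D3)] For $\phi\in C_0^\infty$, the Fourier transform of $\phi f$ is the continuous function $\xi\mapsto f(\phi\,e^{-2\pi i\xi\cdot(\cdot)})$. It decays faster than every power of $|\xi|$ if and only if $\phi f$ is smooth.
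\end{enumerate}
Throughout, $f$ is a tempered distribution and $m$ is the integer in (D1).

\subsection{Definition}

We work with the generator of \cite{KL}.

\begin{definition}
Let $\hat\psi(\xi)=\hat\psi_1(\xi_1)\,\hat\psi_2(\xi_2/\xi_1)$, where $\hat\psi_1,\hat\psi_2\in C_0^\infty(\R)$ satisfy:
\begin{enumerate}
\item[(i)] $\supp\hat\psi_1\subset[-2,-\frac12]\cup[\frac12,2]$, and $\int_0^\infty|\hat\psi_1(a\omega)|^2\,\frac{da}a=1$ for a.e.\ $\omega\in\R$;
\item[(ii)] $\supp\hat\psi_2\subset[-1,1]$, $\hat\psi_2>0$ on $(-1,1)$, and $\norm{\psi_2}_{L^2}=1$.
\end{enumerate}
For $a>0$, $s\in\R$ and $t\in\R^2$, put
\[
M=M_{as}=\begin{pmatrix}a&-\sqrt a\,s\\0&\sqrt a\end{pmatrix},
\qquad
\psi_{ast}(x)=a^{-\frac34}\,\psi\bigl(M^{-1}(x-t)\bigr).
\]
The {\it continuous shearlet transform} of $f$ is $\Sh_f(a,s,t)=\ip f{\psi_{ast}}$.
\end{definition}

Note that $\psi\in\cS$ and $\det M=a^{3/2}$. By (i), $\hat\psi_1$ does not vanish identically on either half-line, and by (ii), $\hat\psi_2(0)>0$. We may therefore fix $b_-<0<b_+$ with
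\begin{equation}\label{e.b}
\hat\psi(b_\pm,0)\ne0 .
\end{equation}
On the Fourier side,
\begin{equation}\label{e.ft}
\hat\psi_{ast}(\xi)=a^{\frac34}e^{-2\pi i\xi\cdot t}\,\hat\psi(M^T\xi),
\qquad M^T\xi=\bigl(a\xi_1,\sqrt a\,(\xi_2-s\xi_1)\bigr).
\end{equation}
Consequently $\norm{\hat\psi_{ast}}_{L^1}=a^{-3/4}\norm{\hat\psi}_{L^1}$ and
\begin{equation}\label{e.supp}
\supp\hat\psi_{ast}\subset\bigl\{\xi:\ \tfrac1{2a}\le|\xi_1|\le\tfrac2a,\ \ |\tfrac{\xi_2}{\xi_1}-s|\le\sqrt a\,\bigr\}.
\end{equation}

Let $J(x_1,x_2)=(x_2,x_1)$. The {\it vertical} transform $\Sh^{(v)}_f$ of \cite{KL} is defined in the same way from the generator $\psi\circ J$ and the matrices $JM_{as}J$. In other words,
\begin{equation}\label{e.vert}
\Sh^{(v)}_f(a,s,t)=\Sh_{f\circ J}(a,s,Jt).
\end{equation}

We say that $\Sh_f=O(a^q)$ {\it on} $S\times U$ if there are $C,a_0>0$ such that $|\Sh_f(a,s,t)|\le Ca^q$ whenever $0<a\le a_0$, $s\in S$ and $t\in U$. If this holds for every $q$, we say that $\Sh_f$ {\it decays rapidly on} $S\times U$.

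\subsection{Localization}

For $0<a\le1$ and $s$ in a bounded set, inspection of the entries gives
\begin{equation}\label{e.norm}
\norm{M}\le C\sqrt a,\qquad \norm{M^{-1}}\le C/a .
\end{equation}
These bounds imply that the distant part of $f$ is negligible.

\begin{lemma}\label{l.loc}
Let $\phi\in C_0^\infty(\R^2)$ equal $1$ on the ball $B(t_0,2r)$, and let $S\subset\R$ be bounded. Then $\Sh_{(1-\phi)f}$ decays rapidly on $S\times B(t_0,r)$.
\end{lemma}

\begin{proof}
If $t\in B(t_0,r)$ and $x\in\supp(1-\phi)$, then $|x-t|\ge\frac12|x-t_0|\ge c(1+|x|)$, where $c>0$ depends only on $t_0$ and $r$. By \eqref{e.norm}, $|M^{-1}(x-t)|\ge c'a^{-1/2}(1+|x|)$. Since $\psi\in\cS$, for such $x,t$ and for $|\beta|\le m\le L$ we get
\[
|\partial^\beta\psi_{ast}(x)|\le C_L\,a^{-\frac34-m}\,|M^{-1}(x-t)|^{-L}
\le C_L'\,a^{\frac L2-\frac34-m}\,(1+|x|)^{-m}.
\]
Apply (D1) to $g=(1-\phi)\overline{\psi_{ast}}$ and use the Leibniz rule. This gives $\Sh_{(1-\phi)f}=O(a^{L/2-3/4-m})$ on $S\times B(t_0,r)$, and $L$ can be taken arbitrarily large.
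\end{proof}

\section{Analysis of two examples}\label{s.ex}

\subsection{A point singularity}\label{s.point}

For the Dirac mass $\delta$ we have $\widehat{\phi\delta}\equiv\phi(0)$ and $\Sh_\delta(a,s,t)=a^{-3/4}\,\overline{\psi(-M^{-1}t)}$. Choose $y$ with $\psi(y)\ne0$. At the points $t=-My$, which tend to $0$ with $a$, the transform has modulus exactly $|\psi(y)|\,a^{-3/4}$.

\subsection{A lacunary series}\label{s.lac}

The series $u(x)=\sum_{j\ge1}e^{2\pi i4^jx_1}$ converges in $\cS'$, and $\Sh_u(a,s,t)=\sum_j\overline{\hat\psi_{ast}(4^j,0)}$. By \eqref{e.supp}, at most two terms are nonzero, so $\Sh_u=O(a^{3/4})$ on $\R\times\R^2$. On the other hand, for $\phi\in C_0^\infty$,
\[
\widehat{\phi u}(4^j,0)=\sum_{l\ge1}\hat\phi(4^j-4^l,0)\longrightarrow\hat\phi(0)\qquad\text{as }j\to\infty,
\]
because the terms with $l\ne j$ contribute at most $\sum_{|n|\ge4^{j-1}}|\hat\phi(n,0)|$. Thus $\widehat{\phi u}$ does not tend to zero along the first axis when $\int\phi\ne0$.

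\section{Characterization of the wavefront set}\label{s.wav}

A point lies outside the {\it singular support} of $f$ if $f$ is a smooth function near it. As in \cite{KL}, directions are described by slopes, so that $\xi$ and $-\xi$ have the same direction. We let slopes range over the projective line $\R\cup\{\infty\}$, and for a set $V$ of slopes we put
\[
\Gamma(V)=\{\xi\in\R^2\setminus\{0\}:\ \xi_2/\xi_1\in V\}.
\]
A pair $(t_0,s_0)$ lies outside the {\it wavefront set} $\WF(f)$ if there are a function $\phi\in C_0^\infty(\R^2)$, equal to $1$ near $t_0$, and a neighborhood $V$ of $s_0$, such that $\widehat{\phi f}(\xi)=O(|\xi|^{-q})$ in $\Gamma(V)$ for every $q$. Here and below, estimates in $\xi$ refer to $|\xi|\to\infty$. By (D3), $\widehat{\phi f}$ is bounded on bounded sets.

\begin{theorem}[Kutyniok and Labate]\label{t.main}
Let $f\in\cS'(\R^2)$ and $t_0\in\R^2$.
\begin{enumerate}
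\item[(i)] We have $t_0\notin\singsupp f$ if and only if both $\Sh_f$ and $\Sh_f^{(v)}$ decay rapidly on $[-1,1]\times U$ for some neighborhood $U$ of $t_0$.
\item[(ii)] For $s_0\ne\infty$, we have $(t_0,s_0)\notin\WF(f)$ if and only if $\Sh_f$ decays rapidly on a neighborhood of $(s_0,t_0)$. For $s_0\ne0$, we have $(t_0,s_0)\notin\WF(f)$ if and only if $\Sh_f^{(v)}$ decays rapidly on a neighborhood of $(1/s_0,t_0)$.
\end{enumerate}
\end{theorem}

In the notation of \cite[Theorem~5.1]{KL}, part (i) is the identity $(\singsupp f)^c=\mathcal R$. The identity $\WF(f)^c=\mathcal D_1\cup\mathcal D_2$ is part (ii), with the first criterion used for $|s_0|\le1$ and the second for $|s_0|\ge1$.\footnote{The range of $s_0$ in $\mathcal D_2$ is printed there as $[1,\infty)$. The accompanying discussion and proof show that $|s_0|\ge1$ is meant.}

We prove each implication for a fixed order of decay, beginning with the easier one.

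\begin{prop}\label{p.direct}
Let $q\in\R$, let $V\subset\R$ be open, and let $\phi\in C_0^\infty(\R^2)$ equal $1$ on $B(t_0,2r)$. If $\widehat{\phi f}(\xi)=O(|\xi|^{-q})$ in $\Gamma(V)$, then $\Sh_f=O(a^{q-3/4})$ on $S\times B(t_0,r)$ for every compact $S\subset V$.
\end{prop}

\begin{proof}
By \eqref{e.supp}, for all small $a$ and all $s\in S$, the support of $\hat\psi_{ast}$ lies in $\Gamma(V)$, and $|\xi|$ is comparable to $1/a$ on it. Hence
\[
|\Sh_{\phi f}(a,s,t)|=|\ip{\widehat{\phi f}}{\hat\psi_{ast}}|\le Ca^q\,\norm{\hat\psi_{ast}}_{L^1}=C'a^{q-\frac34}.
\]
Lemma~\ref{l.loc} takes care of $\Sh_f-\Sh_{\phi f}$.
\end{proof}

For the converse we let the cutoff move. Given $\phi\in C_0^\infty(\R^2)$ and $\xi\in\R^2$, put
\[
F_\xi(h)=\bigl(\phi(\cdot-h)\,f\bigr)^\wedge(\xi),\qquad h\in\R^2 .
\]

\begin{lemma}\label{l.id}
The function $F_\xi$ is smooth, and for every multi-index $\alpha$,
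\begin{gather}
\partial^\alpha F_\xi(h)=(-1)^{|\alpha|}\bigl((\partial^\alpha\phi)(\cdot-h)\,f\bigr)^\wedge(\xi),\label{e.der}\\
|\partial^\alpha F_\xi(h)|\le C_{\alpha,\phi}\,(1+|\xi|)^m(1+|h|)^m .\label{e.bound}
\end{gather}
Moreover, for all $a>0$ and $s\in\R$,
\begin{equation}\label{e.id}
\int_{\R^2}F_\xi(My)\,e^{2\pi i(M^T\xi)\cdot y}\,\overline{\psi(y)}\,dy
=a^{-\frac34}\int_{\R^2}\phi(t)\,e^{-2\pi i\xi\cdot t}\,\Sh_f(a,s,t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By (D3), $F_\xi$ is the convolution of $e^{-2\pi i\xi\cdot x}f$ with $\phi(-x)$, so (D2) gives smoothness and \eqref{e.der}. Then \eqref{e.bound} is (D1) for $g(x)=(\partial^\alpha\phi)(x-h)\,e^{-2\pi i\xi\cdot x}$.

Next let $g_1(x)=\phi(-x)\,e^{2\pi i\xi\cdot x}$ and $g_2(x)=\overline{\psi_{as0}(-x)}$, so that
\[
(f*g_1)(h)=e^{2\pi i\xi\cdot h}F_\xi(h),\qquad (f*g_2)(t)=\Sh_f(a,s,t).
\]
At the origin, the equality $(f*g_1)*g_2=(f*g_2)*g_1$ reads
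\[
\int_{\R^2}e^{2\pi i\xi\cdot h}F_\xi(h)\,\overline{\psi_{as0}(h)}\,dh
=\int_{\R^2}\Sh_f(a,s,t)\,\phi(t)\,e^{-2\pi i\xi\cdot t}\,dt .
\]
The substitution $h=My$ turns this into \eqref{e.id}.
\end{proof}

What matters in \eqref{e.bound} is that the power of $|\xi|$ does not depend on $\alpha$.

\begin{prop}\label{p.inverse}
Let $q\in\R$, let $S\subset\R$ be bounded, and let $U\subset\R^2$ be open. If $\Sh_f=O(a^q)$ on $S\times U$, then $\widehat{\phi f}(\xi)=O(|\xi|^{-(q-3/4)})$ in $\Gamma(S)$ for every $\phi\in C_0^\infty(U)$.
\end{prop}

\begin{proof}
Given $\xi\in\Gamma(S)$, let $b$ be the one of the numbers $b_\pm$ in \eqref{e.b} that has the sign of $\xi_1$, and choose
\[
a=b/\xi_1,\qquad s=\xi_2/\xi_1\in S .
\]
Then $M^T\xi=(b,0)$ by \eqref{e.ft}. Since $S$ is bounded, $a$ is comparable to $1/|\xi|$. In particular, $a\le 1$ for large $\xi$.

Let $\phi\in C_0^\infty(U)$. By hypothesis, the right side of \eqref{e.id} is $O(a^{q-3/4})$. Separating the value $F_\xi(0)=\widehat{\phi f}(\xi)$ on the left side, we obtain
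\begin{equation}\label{e.key}
|\hat\psi(b,0)|\,|\widehat{\phi f}(\xi)|\le Ca^{q-\frac34}+\int_{\R^2}|F_\xi(My)-F_\xi(0)|\,|\psi(y)|\,dy .
\end{equation}

For $p\in\R$, let $H(p)$ be the statement
\[
\widehat{\phi f}(\xi)=O(a^p)\ \text{ in }\Gamma(S),\quad\text{for every }\phi\in C_0^\infty(U),
\]
where the constant may depend on $\phi$. By \eqref{e.bound}, $H(-m)$ holds.

Suppose that $H(p)$ holds, and fix $\phi\in C_0^\infty(U)$. Every derivative of $\phi$ is again in $C_0^\infty(U)$, so \eqref{e.der} gives $\partial^\alpha F_\xi(0)=O(a^p)$ for each $\alpha$. Choose an integer $N\ge1$ with $\frac N2-m\ge p+\frac12$. Apply Taylor's formula to $F_\xi$ at $0$, and estimate the remainder of order $N$ by \eqref{e.bound}. Since $|My|\le C\sqrt a\,|y|$, we find, for all large $\xi\in\Gamma(S)$ and all $y\in\R^2$,
\begin{align*}
|F_\xi(My)-F_\xi(0)|
&\le C\sum_{0<j<N}a^p\,(\sqrt a\,|y|)^j+C\,a^{-m}(1+|y|)^m(\sqrt a\,|y|)^N\\
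&\le C'a^{p+\frac12}\,(1+|y|)^{N+m}.
\end{align*}
As $\psi\in\cS$, the integral in \eqref{e.key} is $O(a^{p+1/2})$. In view of \eqref{e.b}, we have shown that
\[
H(p)\ \Longrightarrow\ H\bigl(\min\{p+\tfrac12,\ q-\tfrac34\}\bigr).
\]
Starting from $H(-m)$, we reach $H(q-\frac34)$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(i) Suppose that $f$ is smooth near $t_0$. Choose $\phi\in C_0^\infty$, equal to $1$ near $t_0$, with $\phi f$ smooth. By (D3), Proposition~\ref{p.direct} applies for every $q$, with $V=\R$ and $S=[-1,1]$. It applies equally to $f\circ J$ at $Jt_0$. By \eqref{e.vert}, both transforms decay as required.

Conversely, suppose that both transforms decay rapidly on $[-1,1]\times U$, with $U$ open. Choose $\phi\in C_0^\infty(U)$ equal to $1$ near $t_0$. By Proposition~\ref{p.inverse}, $\widehat{\phi f}$ decays rapidly in the cone $|\xi_2|\le|\xi_1|$. The same proposition, applied to $f\circ J$, $JU$ and $\phi\circ J$, gives rapid decay of $\widehat{\phi f}$ in the cone $|\xi_1|\le|\xi_2|$. By (D3), $\phi f$ is smooth.

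(ii) Let $s_0\in\R$. If $(t_0,s_0)\notin\WF(f)$, take $\phi$ and an open $V\subset\R$ as in the definition, and let $S\subset V$ be a compact neighborhood of $s_0$. Proposition~\ref{p.direct}, applied for every $q$, shows that $\Sh_f$ decays rapidly on $S\times B(t_0,r)$ for some $r>0$.

Conversely, suppose that $\Sh_f$ decays rapidly on a bounded open neighborhood $S\times U$ of $(s_0,t_0)$. Choose $\phi\in C_0^\infty(U)$ equal to $1$ near $t_0$. By Proposition~\ref{p.inverse}, $\widehat{\phi f}$ decays rapidly in $\Gamma(S)$, so $(t_0,s_0)\notin\WF(f)$.

Finally, composition with $J$ commutes with the Fourier transform, and $J$ inverts slopes. Thus $(t_0,s_0)\in\WF(f)$ if and only if $(Jt_0,1/s_0)\in\WF(f\circ J)$. By \eqref{e.vert}, the second criterion is the first one applied to $f\circ J$.
\end{proof}

\section{Optimality and extensions}\label{s.ext}

Propositions~\ref{p.direct} and~\ref{p.inverse} each lose $\frac34$ in the exponent, and neither loss can be reduced. For the first, take $q=0$ and the Dirac mass of Section~\ref{s.point}. For the second, take $q=\frac34$, $0\in S$, and the series of Section~\ref{s.lac}. In particular, a gap between the direct and inverse exponents, of the kind noted in \cite{FG}, cannot be avoided for this transform.

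The proof of Proposition~\ref{p.inverse} uses neither the support of $\hat\psi$ nor the special form of $M$. It establishes the following statement.

\begin{prop}\label{p.general}
Let $\psi\in\cS(\R^n)$, $f\in\cS'(\R^n)$ and $q\in\R$. Let $U\subset\R^n$ be open, and let $\Gamma\subset\R^n\setminus\{0\}$. Suppose that there are $c,C,\gamma>0$ and matrices $M_\xi\in GL_n(\R)$, $\xi\in\Gamma$, with
\[
\norm{M_\xi}\le C|\xi|^{-\gamma},\qquad|\hat\psi(M_\xi^T\xi)|\ge c,
\]
and that
\[
\sup_{t\in U}\,|\det M_\xi|^{-1}\,\bigl|\ip f{\psi(M_\xi^{-1}(\cdot-t))}\bigr|=O(|\xi|^{-q})\quad\text{in }\Gamma .
\]
Then $\widehat{\phi f}(\xi)=O(|\xi|^{-q})$ in $\Gamma$ for every $\phi\in C_0^\infty(U)$.
\end{prop}

\begin{proof}
Lemma~\ref{l.id} holds for any invertible $M$, with the same proof, once $a^{-3/4}\,\Sh_f(a,s,t)$ is replaced by $|\det M|^{-1}\ip f{\psi(M^{-1}(\cdot-t))}$. Put $M=M_\xi$ and $a=1/|\xi|$. Then \eqref{e.key} holds with $c$ in place of $|\hat\psi(b,0)|$ and $a^q$ in place of $a^{q-3/4}$. Now $|My|\le Ca^\gamma|y|$, so the Taylor estimate with $N\gamma-m\ge p+\gamma$ shows that $H(p)$ implies $H(\min\{p+\gamma,q\})$. As before, we reach $H(q)$ from $H(-m)$.
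\end{proof}

For example, replace $\sqrt a$ by $a^\gamma$ in $M_{as}$, where $0<\gamma<1$. Then $\norm M\le Ca^\gamma$ and $\norm{M^{-1}}\le C/a$, and the width $\sqrt a$ in \eqref{e.supp} becomes $a^{1-\gamma}$. Lemma~\ref{l.loc} and Proposition~\ref{p.direct} carry over with different powers of $a$, and Proposition~\ref{p.general} gives the converse with the same choice of $a$ and $s$. So Theorem~\ref{t.main} holds for all these scalings. The proof in \cite{KL} is confined to $\gamma=\frac12$; other anisotropies are also accessible through the framework of \cite{FFV,FG}.

Finally, in Theorem~\ref{t.main}(ii) it is enough to test discrete scales and shears. Choose $\rho\in(0,1)$ such that $\hat\psi_1$ has no zero on $K=[b_-,\rho b_-]\cup[\rho b_+,b_+]$. For large $|\xi_1|$ there is $a=\rho^j$, $j\in\N$, with $a\xi_1\in K$, and there is $s\in\sqrt a\,\Z$ with $|s-\xi_2/\xi_1|\le\frac12\sqrt a$. Then $|\hat\psi(M_{as}^T\xi)|$ is bounded below, and Proposition~\ref{p.general} applies to the large frequencies whose slopes are close to $s_0$. Hence $(t_0,s_0)\notin\WF(f)$ as soon as $\Sh_f(a,s,t)$ decays rapidly along $a=\rho^j$, uniformly for $(s,t)$ near $(s_0,t_0)$ with $s\in\sqrt a\,\Z$.

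\end{document}
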